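\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\dv}{\,dv_\gamma}

\begin{document}

\title[Invertible Toeplitz products]{Invertible Toeplitz products, medians, and a Hardy type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Isralowitz's characterization of the bounded and invertible Toeplitz products on the weighted Bergman space $L^p_a(\Bn,dv_\gamma)$, for all $n\ge1$, $\gamma>-1$ and $1<p<\infty$. The proof needs neither B\'ekoll\'e's theorem nor Miao's necessary condition as an input, and it uses no dyadic decomposition, maximal function or reverse H\"older inequality. Necessity comes from a finite expansion and one test function. Sufficiency comes from a Hardy type inequality, which is proved by cutting an integral into two halves.
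\end{abstract}

\maketitle

\section{Introduction}

Write $\Bn$ for the open unit ball of $\mathbb{C}^n$ and $z\cdot u=\sum_j z_j\overline{u_j}$. Fix $\gamma>-1$ and conjugate exponents $1<p,q<\infty$, and let $dv_\gamma$ be the probability measure on $\Bn$ whose density is proportional to $(1-|z|^2)^\gamma$. We abbreviate $L^p(\Bn,dv_\gamma)$ to $L^p$, with norm $\|\cdot\|_p$ and pairing $\langle F,G\rangle=\int F\overline G\dv$. The analytic functions in $L^p$ form the Bergman space $L^p_a$.

\medskip
With $N=n+1+\gamma$, the Bergman kernel and its normalization are
\[
K_u(z)=(1-z\cdot u)^{-N},\qquad k_u=(1-|u|^2)^{N/2}K_u .
\]
They define the Bergman projection $Ph(z)=\langle h,K_z\rangle$, the Toeplitz operators $T_\phi h=P(\phi h)$, and the Berezin transform $B_\gamma\phi(u)=\langle\phi k_u,k_u\rangle$.

\medskip
Invertible products $T_fT_{\overline g}$ with analytic $f$ and $g$ were described by Cruz-Uribe \cite{C} on the Hardy space $H^2$, and by Stroethoff and Zheng \cite{SZ1,SZ2} on $L^2_a$ of the disk. The main theorem of Isralowitz \cite[Theorem 2.1]{I} covers every exponent and every dimension:

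\begin{theorem}\label{main}
Let $f\in L^p_a$ and $g\in L^q_a$. In order that $T_fT_{\overline g}$ be bounded and invertible on $L^p_a$, it is necessary and sufficient that
\[
\eta:=\inf_{u\in\Bn}|f(u)||g(u)|>0
\]
and
\[
M:=\sup_{u\in\Bn}\{B_\gamma(|fk_u^{1-2/p}|^p)(u)\}^{1/p}\,\{B_\gamma(|gk_u^{1-2/q}|^q)(u)\}^{1/q}<\infty .
\]
\end{theorem}

\noindent By the definition of $B_\gamma$, we have simply $M=\sup_u\|fk_u\|_p\|gk_u\|_q$.

\medskip
The proof in \cite{I} is a short reduction, modelled on \cite{SZ1,SZ2}, to two theorems which carry the difficulty. The first, due to Miao \cite{M}, says that $M<\infty$ whenever the product is bounded. It is obtained by expanding a rank one operator in a series of Toeplitz products, and then moving the resulting estimate from the origin to other points with auxiliary operators built from M\"obius maps. The second is B\'ekoll\'e's weighted norm inequality for $P$ \cite{Be}, originally proved with good-$\lambda$ inequalities. The simplest proofs of it that we know are the dyadic ones of Pott and Reguera \cite{PR} and Sehba \cite{S2} in one variable, and of Rahm, Tchoundja and Wick \cite{RTW} on the ball. The last of these takes adjacent dyadic systems on the sphere, builds Bergman trees over them, dominates $P$ by the associated dyadic operators, and applies the weighted maximal theorem. For $n=1$, a second route in \cite[Section 5]{I} passes through a Calder\'on--Zygmund decomposition and a reverse H\"older inequality. Sehba's version of Theorem \ref{main} for the polydisk \cite{S1} follows the first route.

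\medskip
We will keep the reduction and replace both theorems by direct arguments, assuming only textbook facts about the ball. In Section 2 we carry out the reduction and prove Miao's condition with a finite sum and a single test function. In Section 3 we prove the required weighted inequality. The point there is that, for a suitable positive operator $S$, the hypotheses give $S^*w\le Cw$ for both $w=|f|^p$ and $w=|g|^q$. A median argument shows that this pointwise inequality alone makes $S$ bounded with respect to $w$, and the kernel of $SS^*$ dominates the Bergman kernel. The Hardy and Fock space analogues in \cite{I} are separate theorems, which we do not reprove.

\medskip
The letters $C$ and $c$ stand for positive constants whose values may vary. They can depend on $n,\gamma$, the exponents, $f$ and $g$, but never on points of $\Bn$ or on test functions. All integrals are over $\Bn$.

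\section{Invertible Toeplitz products on the Bergman space}

Put $d(z,u)=|1-z\cdot u|$ and $\delta(z)=d(z,z)=1-|z|^2$. We will use the following standard facts; see \cite[Chapter 2]{Z} for (a) and (b), and \cite[2.2.2 and 5.1.2]{R} for (c) and (d).

\begin{enumerate}
\item[(a)] $PF=F$ for $F\in L^1_a$, the projection $P$ is bounded on $L^p$, and $(L^p_a)^*=L^q_a$ under $\langle\cdot,\cdot\rangle$. In particular, the kernels $K_u$ span a dense subspace of $L^p_a$. The same holds with $p$ and $q$ exchanged.
\item[(b)] If $F$ is analytic, $r>0$ and $\beta>-1$, then
\[
\delta(y)^{n+1+\beta}|F(y)|^r\le\int|F|^r\,dv_\beta,\qquad y\in\Bn .
\]
\item[(c)] The M\"obius involution $\varphi_x$ of $\Bn$ with $\varphi_x(x)=0$ satisfies
\[
1-\varphi_x(z)\cdot\varphi_x(u)=\frac{\delta(x)(1-z\cdot u)}{(1-z\cdot x)(1-x\cdot u)} .
\]
\item[(d)] $\sqrt d$ obeys the triangle inequality, so $d(x,y)\le2d(z,x)+2d(z,y)$. Also $\delta(x)\le2(1-|x|)\le2d(z,x)$.
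\end{enumerate}

For $h\in L^p$, define
\begin{equation}\label{T}
Th(z)=f(z)P(\overline gh)(z)=f(z)\langle h,gK_z\rangle .
\end{equation}
On bounded analytic functions this is $T_fT_{\overline g}h$. The right side is continuous in $h$ for each $z$, so the Toeplitz product is bounded exactly when $T$ is bounded on $L^p_a$, and then the two coincide. Since $gK_z\in L^q_a$, we have $T=TP$, so in that case $T$ is bounded on all of $L^p$.

For $F\in L^1_a$, the reproducing formula gives
\begin{equation}\label{eigen}
P(\overline FK_u)(z)=\overline{\langle FK_z,K_u\rangle}=\overline{F(u)}K_u(z).
\end{equation}
Thus, if $T$ is bounded on $L^p_a$ and $T^*$ is its adjoint on $L^q_a$, then \eqref{eigen} and \eqref{T} show respectively that
\begin{equation}\label{kernels}
TK_u=\overline{g(u)}\,fK_u,\qquad T^*K_u=\overline{f(u)}\,gK_u .
\end{equation}

Two estimates are needed. The first is Miao's condition, which is proved at the end of this section. The second is proved in Section 3.

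\begin{proposition}\label{nec}
If $T$ is bounded on $L^p$, then $M<\infty$.
\end{proposition}

\begin{proposition}\label{suf}
If $\eta>0$ and $M<\infty$, then $T$ is bounded on $L^p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
This deduction follows \cite{SZ1,SZ2,I}. Suppose that $T$ is bounded and invertible on $L^p_a$. Then $M<\infty$ by Proposition \ref{nec}. Both $T$ and $T^*$ are bounded below, so H\"older's inequality and \eqref{kernels} give
\[
1\le\|k_u\|_p\|k_u\|_q\le C\|Tk_u\|_p\|T^*k_u\|_q\le CM|f(u)||g(u)| .
\]
Hence $\eta>0$.

Conversely, suppose that $\eta>0$ and $M<\infty$. Then $T$ is bounded by Proposition \ref{suf}. The symbol $\phi=1/(f\overline g)$ is bounded, and $1/f,1/g\in L^1_a$ because $|1/f|\le|g|/\eta$ and $|1/g|\le|f|/\eta$. By \eqref{kernels} and \eqref{eigen},
\[
T_\phi TK_u=\overline{g(u)}P(K_u/\overline g)=K_u,\qquad
T_{\overline\phi}T^*K_u=\overline{f(u)}P(K_u/\overline f)=K_u .
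\]
By density, $T_\phi T=I$ on $L^p_a$ and $(TT_\phi)^*=I$ on $L^q_a$. So $T_\phi$ is the inverse of $T$.
\end{proof}

The rank one identities of \cite{SZ3,M} amount to cancelling the Bergman kernel against $(1-z\cdot u)^N$. We cancel only an integer power. What is left of the kernel has real part bounded below, and that is enough.

\begin{proof}[Proof of Proposition \ref{nec}]
Write $N=m+\theta$ with $m$ an integer and $0\le\theta<1$. Fix $x\in\Bn$ and let $\rho(z,u)=1-\varphi_x(z)\cdot\varphi_x(u)$. By (c),
\begin{equation}\label{cancel}
K_u(z)\rho(z,u)^m=k_x(z)\overline{k_x(u)}\,\rho(z,u)^{-\theta}.
\end{equation}
(Powers are principal. The branches agree at $z=u=x$, and hence everywhere by continuity.) Since $\operatorname{Re}\rho>0$ and $|\rho|<2$,
\begin{equation}\label{real}
\operatorname{Re}\rho^{-\theta}\ge2^{-\theta}\cos(\pi\theta/2)>0 .
\end{equation}
Multiplying out, $\rho(z,u)^m$ is a sum of $(n+1)^m$ terms $\pm b_j(z)\overline{b_j(u)}$. Each $b_j$ is a product of coordinates of $\varphi_x$, so $|b_j|\le1$. Therefore $Rh=\sum_j\pm b_jT(\overline{b_j}h)$ satisfies $\|Rh\|_p\le C\|h\|_p$ with $C$ independent of $x$. By \eqref{cancel},
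\[
Rh(z)=f(z)k_x(z)\int\rho(z,u)^{-\theta}\,\overline{g(u)k_x(u)}\,h(u)\dv(u).
\]
Take $h=gk_x|gk_x|^{q-2}$, with $h=0$ where $g=0$. Then \eqref{real} gives $|Rh|\ge c|fk_x|\,\|gk_x\|_q^q$, while $\|h\|_p=\|gk_x\|_q^{q-1}$. It follows that $\|fk_x\|_p\|gk_x\|_q\le C$.
\end{proof}

\section{A Hardy type inequality and bounded Toeplitz products}

We now prove Proposition \ref{suf}. Set
\[
s=N\max\{p,q\},\qquad \kappa(z,x)=\frac{\delta(x)^{s-N}}{d(z,x)^s},
\]
and for measurable $h\ge0$ let
\[
Sh(z)=\int\kappa(z,x)h(x)\dv(x),\qquad S^*h(x)=\int\kappa(z,x)h(z)\dv(z).
\]

Two lemmas about $S$ are required. The first imitates the classical proof of Hardy's inequality, with the pointwise estimate \eqref{parts} in place of integration by parts. Estimates of that form are well known in potential theory: see Verbitsky and Wheeden \cite{VW}, Kalton and Verbitsky \cite{KV} on quasi-metric kernels, and especially Grigor'yan and Verbitsky \cite[Section 2]{GV}. Since the constant does not matter here, a median suffices to prove it.

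\begin{lemma}\label{hardy}
Let $1<r<\infty$, and let $w>0$ be an integrable function with $S^*w\le Aw$. Then for all measurable $h\ge0$,
\[
\int(Sh)^rw\dv\le CA^r\int h^rw\dv .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $h$ bounded with compact support in $\Bn$. Then $Sh$ is bounded, so $J=\int(Sh)^rw\dv$ is finite.

Fix $z$. The measure $d\nu=\kappa(z,\cdot)h\dv$ has total mass $Sh(z)$. Let $t$ be a median of $d(z,\cdot)$ with respect to $\nu$, so that each of
\[
E_-=\{x:d(z,x)\le t\},\qquad E_+=\{y:d(z,y)\ge t\}
\]
has $\nu$-measure at least $Sh(z)/2$. If $x\in E_-$ and $y\in E_+$, then $d(x,y)\le4d(z,y)$ by (d), that is, $\kappa(x,y)\ge4^{-s}\kappa(z,y)$. Hence
\[
Sh(x)\ge4^{-s}\nu(E_+)\ge c\,Sh(z),\qquad x\in E_- .
\]
Raising this to the power $r-1$ and integrating over $E_-$ against $\nu$, we get
\begin{equation}\label{parts}
(Sh(z))^r\le C\,S\bigl(h(Sh)^{r-1}\bigr)(z).
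\end{equation}
Now integrate against $w\dv$. By Tonelli's theorem, the hypothesis and H\"older's inequality,
\[
J\le C\int h(Sh)^{r-1}S^*w\dv\le CA\Bigl(\int h^rw\dv\Bigr)^{1/r}J^{1-1/r}.
\]
Since $J<\infty$, the lemma follows.
\end{proof}

The second lemma takes the place of the dyadic domination of the Bergman kernel in \cite{PR,RTW}.

\begin{lemma}\label{factor}
For all $z,u\in\Bn$,
\[
|K_u(z)|\le C\int\kappa(z,x)\kappa(u,x)\dv(x).
\]
\end{lemma}

\begin{proof}
Apply (b) to $F(x)=(1-x\cdot z)^{-s}(1-x\cdot u)^{-s}$ with $r=1$ and $\beta=\gamma+2(s-N)$. For every $y\in\Bn$, this gives
\[
\int\kappa(z,x)\kappa(u,x)\dv(x)\ge\frac{c\,\delta(y)^{2s-N}}{d(y,z)^s\,d(y,u)^s}.
\]
Let $t=d(z,u)/2\in(0,1)$ and choose $y=(1-t)z$. Then $\delta(y)\ge t$. Since $|y-z|\le t$, we also have $d(y,u)\le3t$ and $d(y,z)\le\delta(z)+t\le5t$. The right side is therefore at least $c\,t^{-N}\ge c|K_u(z)|$.
\end{proof}

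\begin{proof}[Proof of Proposition \ref{suf}]
Applying (b) to $fk_x$ and $gk_x$ at the point $x$, we find that
\begin{align*}
|f(x)|&\le f^\sharp(x):=\delta(x)^{N/2-N/p}\|fk_x\|_p,\\
|g(x)|&\le g^\sharp(x):=\delta(x)^{N/2-N/q}\|gk_x\|_q .
\end{align*}
The powers of $\delta$ cancel in the product, so $f^\sharp g^\sharp\le M$. Consequently
\[
|fg|\le M\qquad\text{and}\qquad f^\sharp\le M/|g|\le(M/\eta)|f| .
\]
Since $s\ge Np$ and $\delta(x)\le2d(z,x)$,
\[
S^*(|f|^p)(x)\le C\int\frac{\delta(x)^{Np-N}}{d(z,x)^{Np}}|f(z)|^p\dv(z)=Cf^\sharp(x)^p\le C|f(x)|^p .
\]
In the same way $S^*(|g|^q)\le C|g|^q$. By Lemma \ref{hardy}, the operator $h\mapsto|f|S(h/|f|)$ is bounded on $L^p$, and $h\mapsto|g|S(h/|g|)$ is bounded on $L^q$. Their adjoints
\[
Uh=|f|^{-1}S^*(|f|h),\qquad Vh=|g|^{-1}S^*(|g|h)
\]
are thus bounded on $L^q$ and $L^p$, respectively. For $h\in L^p$ and $0\le\psi\in L^q$, Lemma \ref{factor} and Tonelli's theorem now give
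\begin{align*}
\int|Th|\,\psi\dv&\le C\int S^*(|gh|)\,S^*(|f|\psi)\dv\\
&=C\int|fg|\,(V|h|)\,(U\psi)\dv\le CM\|h\|_p\|\psi\|_q .
\end{align*}
Hence $T$ is bounded on $L^p$. This also completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The hypothesis $\eta>0$ serves to reverse the inequalities $|f|\le f^\sharp$ and $|g|\le g^\sharp$. It cannot be removed from Proposition \ref{suf}: Aleman, Pott and Reguera \cite{APR} found unbounded products with $M<\infty$ when $n=1$, $\gamma=0$ and $p=2$.
\end{remark}

\end{document}
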